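# Zoll 2-spheres and Totally Real Lagrangian Projective Planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** LeBrun and Mason attached to each Zoll metric on the 2-sphere a totally real Lagrangian $\mathbb{RP}^2$ in the complement of a conic in $\mathbb{CP}^2$. They conjectured that every such surface homotopic to the standard one arises in this way.

By treating these surfaces as rational curves for auxiliary almost complex structures, I show that they form a weakly contractible space. I then show that the conjecture is false. In an explicit real-analytic family $N_A$, the surface comes from a Zoll metric exactly when $|A|<3\sqrt3/2$, and the counterexamples contain an open set. I also show that the 'docile' surfaces, which do come from Zoll metrics, form a contractible space.

## 0. Introduction

A Riemannian metric on $S^2$ is *Zoll* if all of its geodesics are simple, closed, and of the same length. Zoll [Zo] found smooth examples of revolution other than the round metric in 1903. Funk [Fu] identified the infinitesimal Zoll deformations of the round metric, and Guillemin [Gu] proved in 1976 that they are all integrable. Far from the round metric, much less is known.

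In 2002, LeBrun and Mason [LM1] recast the problem in complex geometry. Let $Q\subset\mathbb{CP}^2$ be the conic $z_1^2+z_2^2+z_3^2=0$, which has no real points. Its complement carries a holomorphic 2-form $\Omega$, defined up to sign. They showed that the space of geodesics of a Zoll metric embeds in $\mathbb{CP}^2\setminus Q$ as a totally real $\mathbb{RP}^2$ that is Lagrangian for $\operatorname{Im}\Omega$. They proved the converse near the standard $\mathbb{RP}^2$.

In [LM1, §5], they conjectured that

1. the moduli space of Zoll metrics on $S^2$ is connected, and
2. their construction is a bijection from suitably marked Zoll metrics onto the totally real Lagrangian embeddings $\mathbb{RP}^2\to\mathbb{CP}^2\setminus Q$ homotopic to the standard one.

The difficulty they pointed to was showing that the surfaces that do arise form a closed set. Rochon [Ro] later proved that the correspondence is injective. In [LM2], LeBrun and Mason proved the converse for *docile* surfaces, those transverse to every tangent line of $Q$. Holomorphic disks have also been applied to Zoll magnetic flows [BP]. To my knowledge, neither assertion has been decided, nor has the topology of the space of surfaces in (2) been determined.

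In this article, I determine that topology and settle (2).

- The space of all totally real Lagrangian projective planes in $\mathbb{CP}^2\setminus Q$ is weakly contractible (Theorem 3). In particular, the homotopy condition in (2) holds automatically.
- Assertion (2) is false. The surfaces that come from Zoll metrics form neither a closed set (Theorem 7) nor a dense one (Theorem 8). There are counterexamples arbitrarily $C^0$-close to the standard surface (Corollary 1).
- The docile Lagrangian surfaces form a contractible space (Theorem 5).

I do not decide (1). Theorem 3 shows that (2) would have implied it, and Theorem 5 gives its counterpart for docile surfaces.

The strategy resembles that of Bryant's classification of projectively flat Finsler 2-spheres of constant curvature [Br]. He first enlarges the class of structures to one defined by local conditions. He then recognizes a global solution as a smooth rational curve, where the rigidity of such curves and the absence of holomorphic differentials on the sphere take over. In his setting $\mathbb{RP}^2$ is fixed and the conic moves. Here the conic is fixed, and it is the moving real surface that I turn into a rational curve.

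The tools are borrowed. Making a Lagrangian surface holomorphic is a form of hyperkähler rotation, the use of pairs of 2-forms for this purpose is discussed in [Do], and the continuity method is Gromov's [Gr]. The deformation argument is modeled on McLean's [Mc].

The surfaces considered here lift to *positive*, or almost calibrated, Lagrangian spheres in the sense of [So] and [TY]. Hind [Hi] proved that Lagrangian spheres in $T^*S^2$ are unknotted, but his isotopies are not required to preserve positivity. Mean curvature flow does preserve it, and its convergence was studied in the circle-invariant case in [LO]. No symmetry beyond the antipodal one is assumed in §2.

The plan is as follows. In §1, I recall the construction of LeBrun and Mason, lifted to the affine quadric. In §2, I study the space of all candidate surfaces. In §3, I compute the holomorphic disks on the surfaces of revolution and obtain the counterexamples.

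All metrics and surfaces are smooth, and spaces of surfaces carry the $C^\infty$ topology.

## 1. Zoll Metrics and Admissible Spheres

### 1.1. The affine quadric

Let $z\cdot z=z_1^2+z_2^2+z_3^2$, and set
$$X=\{z\in\mathbb C^3 : z\cdot z=1\},\qquad \sigma(z)=-z.$$
The map $z\mapsto[z]$ identifies $X/\sigma$ with $\mathbb{CP}^2\setminus Q$. The form
$$\Omega=z_1\,dz_2\wedge dz_3+z_2\,dz_3\wedge dz_1+z_3\,dz_1\wedge dz_2$$
is holomorphic and nowhere zero on $X$, and $\sigma^*\Omega=-\Omega$. Two identities on $X$ will be needed. For $k\in\mathbb R^3$, let $V_k=k\times z$ be the corresponding infinitesimal rotation. Then
$$dz_1\wedge dz_2=z_3\,\Omega,\qquad \iota_{V_k}\Omega=d(k\cdot z).\tag{1.1}$$

A real 2-plane tangent to $X$ is a complex line exactly when $\Omega$ vanishes on it. A surface is therefore totally real and Lagrangian for $\operatorname{Im}\Omega$ exactly when $\Omega$ restricts to it as a real area form.

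**Definition 1.** An *admissible sphere* is an embedded, $\sigma$-invariant 2-sphere $N\subset X$ on which $\Omega$ is real and nowhere zero. The space of admissible spheres is denoted $\mathcal L$.

The preimage in $X$ of a totally real Lagrangian $\mathbb{RP}^2$ is oriented by $\Omega$, so it is a sphere. Thus $\mathcal L$ is the space of all totally real Lagrangian projective planes in $\mathbb{CP}^2\setminus Q$. The standard one corresponds to $S^2=X\cap\mathbb R^3$.

**Lemma 1.** *Let $N\subset X$ be an embedded sphere on which $\Omega$ is real and nowhere zero, oriented by $\Omega$. Then $[N]=[S^2]$, $N\cdot N=-2$, and $\int_N\Omega=4\pi$.*

*Proof.* Since $X$ retracts onto $S^2$, one has $[N]=d\,[S^2]$ and $\int_N\Omega=4\pi d$, so $d>0$. A Lagrangian sphere has self-intersection $-2$. Applying this to both $N$ and $S^2$ gives $d^2=1$. ∎

### 1.2. Twistor maps

Let $g$ be a Zoll metric on an oriented 2-sphere $M$, with unit circle bundle $\Sigma$. The oriented geodesics form a smooth 2-sphere. Functions on $\Sigma$ have Fourier expansions in the fiber variable $\zeta=e^{i\theta}$.

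**Definition 2.** A *twistor map* for $g$ is a smooth map $F:\Sigma\to X$ such that

1. $F$ is constant on the orbits of the geodesic flow and induces a diffeomorphism from the sphere of oriented geodesics onto an admissible sphere $N$;
2. the Fourier expansion of $F$ contains only the powers $\zeta^{-1},\zeta,\zeta^3,\zeta^5,\dots$

An admissible sphere is *Zoll* if it is the image of a twistor map.

**Theorem 1 (LeBrun–Mason [LM1]).** *Every Zoll metric on $S^2$ has a twistor map.*

Their statement concerns unoriented geodesics and $\mathbb{CP}^2$. The circle of tangent lines at a point of $M$ bounds a holomorphic disk, with coordinate $\zeta^2$, that meets $Q$ transversely at its center. Lifting these disks to $X$ gives the form above.

The next result shows that Definition 2 recovers their surface and no other.

**Proposition 1.** *A twistor map for $g$ is unique up to the action of $\mathrm O(3,\mathbb C)$. The coefficient of $\zeta^{-1}$ in $F$ defines a diffeomorphism $M\to Q$.*

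*Proof.* Write $g=e^{2\phi}|d\xi|^2$ in a local conformal coordinate. The geodesic vector field $Y$ satisfies
$$e^{\phi}\,Y=\zeta\,\partial_\xi+\zeta^{-1}\partial_{\bar\xi}-\bigl(\zeta\phi_\xi-\zeta^{-1}\phi_{\bar\xi}\bigr)\,\zeta\partial_\zeta .$$
If $h=\sum_{j\ge m}h_j\zeta^j$ satisfies $Yh=0$, the lowest term of this equation says that $e^{m\phi}h_m\,d\xi^m$ is a holomorphic differential of degree $m$. On a sphere it must vanish when $m>0$.

Hence the first integrals with an expansion as in Definition 2 inject into the 3-dimensional space of holomorphic vector fields on $M$.

A holomorphic function on $X$ that vanishes on a totally real surface is identically zero. The three components of $F$ are therefore linearly independent, and so form a basis of this space of first integrals. Any other twistor map is $BF$ for a constant matrix $B$. The identity $Bz\cdot Bz=1$ holds on $N$, hence on $X$, so $B\in\mathrm O(3,\mathbb C)$.

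Finally, the coefficients of $\zeta^{-1}$ form a basis of the holomorphic vector fields, so they embed $M$ as a conic. Since $F\cdot F=1$, this conic is $Q$. ∎

### 1.3. Odd disks

Let $D$ be the open unit disk. An *odd disk* is a holomorphic map $f:D\setminus\{0\}\to X$ such that $f(-\zeta)=-f(\zeta)$ and $\zeta f(\zeta)$ is bounded. Its residue at $0$ is a null vector. It is non-zero, since otherwise $f(0)=0$ would lie in $X$.

Give the odd disks the topology of locally uniform convergence of $\zeta f$. By Montel's theorem, those satisfying a bound $|\zeta f|\le C$ form a compact metrizable space. An odd disk is *on* $N$ if almost all of its boundary values lie in $N$.

**Proposition 2.** *If $N$ is Zoll, there is a compact, connected family of odd disks on $N$ whose residues represent every point of $Q$. Each of them is smooth up to the boundary and embeds the unit circle in $N$.*

*Proof.* For $e\in\Sigma$, the map $\zeta\mapsto F(\zeta e)$ on the unit circle extends to an odd disk. It is injective on the circle because geodesics are simple. It is an immersion there because the fibers of $\Sigma$ are nowhere tangent to the flow. The assertion about residues is Proposition 1. ∎

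## 2. Admissible Spheres as Rational Curves

### 2.1. A second almost complex structure

By a *Hermitian form*, I mean a smooth, positive, $\sigma$-invariant $(1,1)$-form $\omega$ on $X$. It need not be closed. The basic example is
$$\omega_0=\tfrac i2\sum dz_j\wedge d\bar z_j ,$$
which vanishes on $S^2$.

Given $\omega$, define $\rho>0$ by $\omega^2=\rho^2(\operatorname{Im}\Omega)^2$. Since $\omega\wedge\Omega=0$, the form
$$\Theta=\operatorname{Im}\Omega\pm i\,\omega/\rho$$
satisfies $\Theta^2=0$ and $\Theta\wedge\bar\Theta>0$. There is thus a unique almost complex structure $J_\omega$ for which $\Theta$ has type $(2,0)$.

The symplectic form $\operatorname{Re}\Omega$ has positive square and zero wedge product with $\Theta$, so it is a definite $(1,1)$-form for $J_\omega$. Fix the sign in $\Theta$ so that it is positive. Then:

- $J_\omega$ is compatible with $\operatorname{Re}\Omega$;
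- $c_1(X,J_\omega)=0$, since $\Theta$ trivializes the canonical bundle;
- a real 2-plane is $J_\omega$-complex exactly when $\omega$ and $\operatorname{Im}\Omega$ both vanish on it.

In particular, an admissible sphere on which $\omega$ vanishes is a $J_\omega$-holomorphic curve.

**Proposition 3.** *There is at most one embedded $J_\omega$-holomorphic sphere in $X$. If there is one, it is admissible.*

*Proof.* On such a sphere $\Omega$ is real and positive. By Lemma 1, any two of them have intersection number $-2$. By positivity of intersections [MS, §2.6], they coincide. The involution $\sigma$ preserves the condition that $\omega$ and $\operatorname{Im}\Omega$ vanish on a plane, so it preserves the sphere. ∎

When this sphere exists, I denote it by $N(\omega)$.

### 2.2. Perturbation

A holomorphic sphere of self-intersection $-2$ does not survive a generic change of almost complex structure. Here it does survive, because $\operatorname{Im}\Omega$ is kept fixed and $\omega$ is kept $\sigma$-invariant.

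**Proposition 4.** *Suppose that $N=N(\omega)$ exists. Then $N(\omega')$ exists for every Hermitian form $\omega'$ sufficiently close to $\omega$ near $N$, and it depends continuously on $\omega'$.*

*Proof.* Apply Weinstein's neighborhood theorem to $\operatorname{Im}\Omega$, with all auxiliary choices $\sigma$-invariant. This identifies a neighborhood of $N$ with a neighborhood of the zero section of $T^*N$. Since $\sigma$ is anti-symplectic, it acts as the cotangent lift of $\sigma|_N$ followed by multiplication by $-1$.

For a small function $f$ on $N$, let $j_f:N\to X$ parametrize the Lagrangian graph of $df$. Then $\sigma\circ j_f=j_{-f\circ\sigma}\circ\sigma$, so the graph is $\sigma$-invariant when $f$ is odd. Set
$$\mathcal E(f,\omega')=\frac{j_f^*\omega'}{\Omega|_N}.$$
Because $\omega'$ is invariant and $\Omega$ is anti-invariant,
$$\mathcal E(-f\circ\sigma,\omega')=-\mathcal E(f,\omega')\circ\sigma .$$
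Thus $\mathcal E$ maps odd functions of class $C^{2,\alpha}$ to odd functions of class $C^{\alpha}$. Its linearization $L$ in $f$ at $(0,\omega)$ commutes with $\sigma^*$.

Let $W$ be the variation field of $j_{sf}$ at $s=0$. It depends linearly and pointwise on $df$, and $\iota_W\operatorname{Im}\Omega=\pm df$ on $TN$. The form $\iota_W\Theta$ has type $(1,0)$, and $N$ is $J_\omega$-holomorphic. Hence $\iota_W\omega=\pm\rho\,{*df}$ on $TN$, where $*$ is the Hodge star of the Riemann surface $N$. By Cartan's formula,
$$(Lf)\,\Omega|_N=\pm\,d(\rho\,{*df})+(\iota_W d\omega)|_N .$$

So $L$ is elliptic and has no term of order zero. By the strong maximum principle, its kernel consists of the constants, and it is injective on odd functions.

The first term on the right defines an isomorphism between the spaces of odd functions, and the second defines a compact operator. Therefore $L$ has index zero on odd functions and is an isomorphism.

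The implicit function theorem now gives a small odd solution of $\mathcal E(f,\omega')=0$. By elliptic regularity it is smooth and depends continuously on $\omega'$ in the $C^\infty$ topology. Its graph is $N(\omega')$. ∎

### 2.3. Compactness

Fix a compact set $K\subset X$ containing $S^2$. Let $\mathcal H_K$ be the convex set of Hermitian forms that equal $\omega_0$ outside $K$.

**Proposition 5.** *Suppose that $\omega_j\to\omega$ in $\mathcal H_K$ and that each $N(\omega_j)$ exists. Then $N(\omega)$ exists and $N(\omega_j)\to N(\omega)$.*

*Proof.* I first confine the spheres to a compact set. Fix $k\in\mathbb R^3$ and put $y=k\cdot\operatorname{Im}z$. By (1.1), $\iota_{V_k}\operatorname{Im}\Omega=dy$. The form $\iota_{V_k}\Theta$ has type $(1,0)$, so on $N(\omega_j)\setminus K$,
$$\iota_{V_k}\omega_0=\pm\rho\,{*dy}.$$
The left side is closed, because $V_k$ preserves the closed form $\omega_0$. Hence $d(\rho\,{*dy})=0$ there.

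The sphere $N(\omega_j)$ meets $K$, since its intersection number with $S^2$ is $-2$. The maximum principle gives $y\le\max_K y$ on $N(\omega_j)$. As $k$ is arbitrary and $|\operatorname{Re}z|^2=1+|\operatorname{Im}z|^2$ on $X$, all of the spheres lie in one compact set.

They all have $\operatorname{Re}\Omega$-area $4\pi$. Every non-constant $J_\omega$-holomorphic sphere has area a positive multiple of $4\pi$. In Gromov's compactness theorem [MS, Chapter 5] there is therefore no bubbling. After reparametrization, a subsequence converges smoothly to a $J_\omega$-holomorphic sphere in the class $[S^2]$.

This class is primitive, so the limit is not multiply covered. It has $c_1=0$ and self-intersection $-2$, so the adjunction formula [MS, §2.6] shows that it is embedded. By Proposition 3 it is $N(\omega)$. Uniqueness then gives convergence of the whole sequence. ∎

### 2.4. The topology of $\mathcal L$

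**Theorem 2.** *Every $\omega\in\mathcal H_K$ vanishes on exactly one admissible sphere $N(\omega)$. The map $\mathcal H_K\to\mathcal L$ so defined is continuous.*

*Proof.* The forms for which $N(\omega)$ exists include $\omega_0$. They form an open subset of $\mathcal H_K$ by Proposition 4 and a closed subset by Proposition 5. Since $\mathcal H_K$ is convex, they are all of it. Uniqueness and continuity are Propositions 3 and 5. ∎

**Theorem 3.** *The space $\mathcal L$ is weakly contractible. In particular, every totally real Lagrangian $\mathbb{RP}^2$ in $\mathbb{CP}^2\setminus Q$ is isotopic to the standard one through such surfaces.*

*Proof.* Let $N$ be admissible and $z\in N$. Since $N$ is totally real, $T_zX=T_zN\otimes\mathbb C$. Complexify the Euclidean inner product of $T_zN$ to get a Hermitian inner product on $T_zX$. Extend it to $\mathbb C^3$ by taking the orthogonal sum with the standard inner product on the standard orthogonal complement of $T_zX$.

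Transport these inner products to a tubular neighborhood of $N$ by the nearest point projection. Interpolate with the standard inner product, using a cutoff function of the distance to $N$. Restricting to $X$ gives a Hermitian form $\omega_N$ that vanishes on $N$ and equals $\omega_0$ off a compact set. It is $\sigma$-invariant because every step of the construction is.

Now let $N$ vary in a compact family. The radius of the tubular neighborhood can be chosen uniformly. Then $\omega_N$ depends continuously on $N$ and lies in a fixed $\mathcal H_K$. By Theorem 2,
$$(N,s)\longmapsto N\bigl((1-s)\,\omega_N+s\,\omega_0\bigr),\qquad 0\le s\le1,$$
is a homotopy from the family to the constant family $S^2$. ∎

### 2.5. Docile spheres

The formula
$$z=\frac{\bigl(1-pq,\ i(1+pq),\ p+q\bigr)}{p-q}$$
identifies $X$ with the complement of the diagonal in $\mathbb{CP}^1\times\mathbb{CP}^1$. The involution $\sigma$ exchanges $p$ and $q$, and
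$$\Omega=-2i\,\frac{dp\wedge dq}{(p-q)^2}.\tag{2.1}$$
The two rulings cover the tangent lines of $Q$. An admissible sphere is thus docile exactly when it is the graph $q=T(p)$ of a diffeomorphism. Such a $T$ is an involution without fixed points, so it reverses orientation.

I will use two known results. The second is the regularity theorem for the reflector antenna problem.

**Theorem 4.**

1. (LeBrun–Mason [LM2]) *Every docile admissible sphere is Zoll.*
2. (Guan–Wang [GW], Loeper [Lo]) *Let $c(p,q)=-\log|p-q|$, where $|p-q|$ is the chordal distance on the round 2-sphere. Given two smooth positive probability densities, there is a smooth map $T$ without fixed points that carries the first to the second and satisfies $d_pc(p,T(p))=-d\chi(p)$ for a smooth function $\chi$.*

For a positive area form $\mu$ on $\mathbb{CP}^1$, the form $\omega_\mu=p^*\mu+q^*\mu$ is Hermitian.

**Theorem 5.** *For every $\mu$, the sphere $N(\omega_\mu)$ exists and is docile. Every docile admissible sphere arises in this way. The docile admissible spheres form a contractible space.*

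*Proof.* Apply Theorem 4(2) with both densities proportional to $\mu$. The map $T$ is a local diffeomorphism of the sphere, hence a diffeomorphism. It has no fixed points, so it reverses orientation and $T^*\mu=-\mu$. Thus $\omega_\mu$ vanishes on its graph.

By (2.1), $\operatorname{Im}\Omega$ is a constant multiple of $d(d_pc)$. The 1-form $d_pc$ is exact on the graph, so $\operatorname{Im}\Omega$ vanishes there too. By Proposition 3, the graph is $N(\omega_\mu)$. By Proposition 4, it depends continuously on $\mu$.

Conversely, let $N$ be docile and admissible, with involution $T$. Let $\mu_0$ be the round area form and set $\mu_N=\mu_0-T^*\mu_0$. This is a positive area form with $T^*\mu_N=-\mu_N$, so $N=N(\omega_{\mu_N})$. Replacing $\mu_N$ by $(1-s)\mu_N+s\mu_0$ gives a contraction to a single sphere. ∎

## 3. Spheres of Revolution

It remains to ask which admissible spheres are Zoll. Proposition 2 gives a necessary condition, and for spheres of revolution it can be evaluated explicitly. (Axisymmetric Zoll structures are also discussed in [LM1].)

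### 3.1. The spheres $N_\psi$ and their disks

Set $u=z_1+iz_2$, $v=z_1-iz_2$, and $t=z_3$. Then $X$ is given by $uv=1-t^2$, and
$$\Omega=-i\,\frac{du}{u}\wedge dt\qquad(u\ne0).$$
For a smooth, even, real function $\psi$ on $[-1,1]$, let
$$N_\psi=\bigl\{\,(u_0e^{\psi(t)},\ \bar u_0e^{-\psi(t)},\ t)\ :\ t\in\mathbb R,\ |u_0|^2+t^2=1\,\bigr\}.$$
With $\varphi=\arg u$, the form $\Omega$ restricts to $d\varphi\wedge dt$, the usual area form of the parameter sphere. Hence $N_\psi$ is admissible for *every* $\psi$.

**Proposition 6.** *Every odd disk $f$ on $N_\psi$ has the form*
$$f=(u_0e^{G},\ v_0e^{-G},\ t).\tag{3.1}$$
*Here $(u_0,v_0,t)$ is an odd disk whose boundary is a great circle $k_1\cos\theta+k_2\sin\theta$ of $S^2$, and $G$ is the holomorphic function with $G(0)$ real and $\operatorname{Re}G=\psi(t)$ on the unit circle.*

*The number $\nu(f)=(k_1\times k_2)_3\in[-1,1]$ depends continuously on $f$. It equals $1$ if the residue of $u$ vanishes, and $-1$ if the residue of $v$ vanishes.*

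*Proof.* The component $t$ of $f$ is odd, has at most a simple pole, and is real on the circle. It is therefore of the form $a\zeta^{-1}+\bar a\zeta$. It follows that $G$ is even, is smooth up to the boundary, and depends continuously on $f$.

Now $(ue^{-G},ve^{G},t)$ is an odd disk on $S^2\subset\mathbb R^3$. The same reasoning applies to each of its three real components, so its boundary is a great circle as stated. This proves (3.1) and the continuity of $\nu$.

If the residue of $u$ vanishes, so does that of $t$, because the residue of $f$ is null. Then $t=0$ and $u_0$ is a multiple of $\zeta$, so $\nu=1$. The case of $v$ is the same. ∎

### 3.2. A test

**Theorem 6.** *If $N_\psi$ is Zoll, then for every $c\in(0,1)$,*
$$\sqrt{1-c^2}\ \left|\frac1{2\pi}\int_0^{2\pi}\frac{\psi(c)-\psi(c\cos\theta)}{1-\cos\theta}\,d\theta\right|<1.\tag{3.2}$$

*Proof.* The family in Proposition 2 is connected, and its residues represent both of the points $[1:\pm i:0]$. By Proposition 6, $\nu$ takes every value in $[-1,1]$ on it.

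Put $s=\sqrt{1-c^2}$, let $\epsilon=\pm1$, and choose a disk of the family with $\nu=\epsilon s$. After rotating $\zeta$ and rotating about the $z_3$-axis, its boundary satisfies
$$t=c\cos\theta,\qquad u_0=s\cos\theta+i\epsilon\sin\theta .$$
The function $G$ is then even and has real Taylor coefficients. On the boundary, the continuous angle
$$\varphi(\theta)=\arg u_0+\operatorname{Im}G(e^{i\theta}),\qquad\varphi(0)=0,$$
is odd in $\theta$, and $\varphi(\pi/2)=\epsilon\pi/2$.

The boundary points with parameters $\theta$ and $-\theta$ have the same $t$ and opposite values of $\varphi$. Since the boundary is embedded, $\varphi(\theta)\notin\pi\mathbb Z$ for $0<\theta<\pi$. Hence $\epsilon\varphi>0$ on this interval, and $\epsilon\varphi'(0)\ge0$. The boundary is also immersed and $t'(0)=0$, so $\varphi'(0)\neq0$. Therefore
$$0<\epsilon s\,\varphi'(0)=1+\epsilon s\,G'(1).$$
Both signs of $\epsilon$ occur, with the same $G$, so $s\,|G'(1)|<1$.

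Finally, $G'(1)$ is the outward normal derivative at $\zeta=1$ of the harmonic function with boundary values $\psi(c\cos\theta)$. By Poisson's formula, it equals the expression inside the absolute value in (3.2). ∎

**Corollary 1.** *There are admissible spheres arbitrarily $C^0$-close to $S^2$ that are not Zoll.*

*Proof.* Fix $\eta>0$. Choose an even $\psi$ with $0\le\psi\le\eta$ and $\psi(\pm\frac12)=\eta$, supported where $\bigl||t|-\frac12\bigr|<\delta$. For $c=\frac12$, the integrand in (3.2) is non-negative. It equals $\eta/(1-\cos\theta)$ wherever $|\cos\theta|\le1-2\delta$. The integral therefore tends to infinity as $\delta\to0$. ∎

### 3.3. An exact threshold

Write $N_A$ for the sphere with $\psi(t)=At^2$, where $A\in\mathbb R$. It is the image of $S^2$ under
$$\Phi_A(u,v,t)=(ue^{At^2},\ ve^{-At^2},\ t),$$
a holomorphic automorphism of $X$ that preserves $\Omega$ and commutes with $\sigma$. Thus $A\mapsto N_A$ is a path of real-analytic admissible spheres through $S^2$.

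**Theorem 7.** *The sphere $N_A$ is Zoll if and only if $|A|<3\sqrt3/2$. In that case it belongs to the metric*
$$g_A=\bigl(1+A\cos r\,\sin^2r\bigr)^2\,dr^2+\sin^2r\,d\vartheta^2 .$$
*In particular, assertion (2) of the conjecture is false, and the Zoll spheres do not form a closed subset of $\mathcal L$.*

*Proof.* For this $\psi$, the function in the proof of Theorem 6 is $G=\frac12Ac^2(1+\zeta^2)$. So (3.2) reads $|A|\,c^2\sqrt{1-c^2}<1$. The maximum of $c^2\sqrt{1-c^2}$ on $(0,1)$ is $2/(3\sqrt3)$, which proves necessity.

Suppose now that $|A|<3\sqrt3/2$. Put $w=\cos r$ and $h=Aw(1-w^2)$. Then $h$ is odd in $w$, vanishes at $w=\pm1$, and satisfies $|h|<1$. Hence $g_A$ is a smooth Zoll metric [Be, Corollary 4.16].

The bundle map that multiplies $\partial_r$ by $1+h$ and fixes $\partial_\vartheta$ is $\mathrm{Id}+Aw\,dw\otimes\operatorname{grad}w$, where the gradient is that of the round metric. It is therefore smooth at the poles. Use it to identify the unit circle bundle of $g_A$ with the round one, the set of orthonormal pairs $(n,e)$ in $\mathbb R^3$.

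Let $(u_0,v_0,t)$ be the coordinates of $n\times e$, and put $b=e_3$. Note that $w=n_3$. If $\beta$ is the angle between $e$ and the parallel through $n$, then $t=\sin r\cos\beta$ is Clairaut's integral. The geodesic equations of $g_A$ are
$$\dot r=\frac{\sin\beta}{1+h},\qquad \dot\vartheta=\frac{\cos\beta}{\sin r},\qquad\dot\beta=\frac{\cot r\,\cos\beta}{1+h}.$$
Thus the geodesic vector fields $Y_A$ of $g_A$ and $Y_0$ of the round metric are related by
$$(1+h)\,Y_A=Y_0+Awt\,\partial_\vartheta .$$

Set $G=At(t+ib)$. The field $Y_0$ annihilates $u_0$, $v_0$, and $t$, while $Y_0b=-w$. Hence $Y_0G=-iAwt$. Also $\partial_\vartheta u_0=iu_0$, $\partial_\vartheta v_0=-iv_0$, and $\partial_\vartheta G=0$. It follows that
$$F=(u_0e^{G},\ v_0e^{-G},\ t)$$
satisfies $Y_AF=0$.

Write $e=e'\cos\theta+e''\sin\theta$ with $e'\times e''=n$. Then $t+ib=(e''_3+ie'_3)\,\zeta$, so $G$ contains only the powers $\zeta^0$ and $\zeta^2$. Since $n\times e$ contains only $\zeta^{\pm1}$, the map $F$ satisfies the second condition of Definition 2.

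Let $\kappa$ rotate $(n,e)$ about the third axis through the angle $Atb$. It is a diffeomorphism, because rotations preserve $t$ and $b$. The map $F$ is the composite of $\kappa$, the circle fibration $(n,e)\mapsto n\times e$, and $\Phi_A$. It is therefore a submersion onto $N_A$ whose fibers are circles. Each fiber is tangent to $Y_A$, so it is a single oriented geodesic. Thus $F$ is a twistor map. ∎

### 3.4. An open set of counterexamples

The failure of the conjecture does not depend on symmetry. The following inequality holds on every admissible sphere.

**Lemma 2.** *Let $f$ be an odd disk on an admissible sphere $N$ that is smooth up to the boundary and embeds the unit circle. Then*
$$\Bigl|\oint f^*(z_1\,dz_2)\Bigr|\le\frac12\int_N|z_3|\,\Omega .$$

*Proof.* The boundary curve is $\sigma$-invariant and divides $N$ into two closed disks. Since $\sigma$ has no fixed point, Brouwer's theorem shows that it exchanges them. By Stokes' theorem and (1.1), the integral on the left is $\pm\int_Rz_3\,\Omega$, where $R$ is either disk. The density $|z_3|\,|\Omega|$ is $\sigma$-invariant, so $R$ carries half of its mass. ∎

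**Theorem 8.** *If $|A|>4$, no admissible sphere in some $C^1$-neighborhood of $N_A$ is Zoll.*

*Proof.* Suppose that Zoll spheres $N_j$ converge to $N_A$ in the $C^1$ topology. Let $\mathcal F_j$ be the families given by Proposition 2. By the maximum principle, they satisfy a common bound $|\zeta f|\le C$. After passing to a subsequence, they converge in the Hausdorff sense to a compact, connected family $\mathcal F$ of odd disks.

I claim that every $f\in\mathcal F$ is on $N_A$. Write $f=(u,v,t)$ as a limit of disks $f_j=(u_j,v_j,t_j)\in\mathcal F_j$. The boundary values converge weakly in $L^2$.

On the circle, $\operatorname{Im}t_j\to0$ uniformly. The Fourier coefficients of $t_j$ of index at least $2$ are $2i$ times those of $\operatorname{Im}t_j$, and those of index at most $-2$ vanish. Hence $t_j\to t$ strongly in $L^2$, and $t$ takes values in $[-1,1]$.

Since $N_j\to N_A$, the functions $|u_j|$ and $|v_j|$ then converge in $L^2$ to $\sqrt{1-t^2}\,e^{At^2}$ and $\sqrt{1-t^2}\,e^{-At^2}$. Weak convergence gives, almost everywhere,
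$$|u|\le\sqrt{1-t^2}\,e^{At^2},\qquad |v|\le\sqrt{1-t^2}\,e^{-At^2}.$$
As $uv=1-t^2$, both are equalities. This proves the claim.

Each $\mathcal F_j$ contains a disk for which $u$ has zero residue and one for which $v$ does. These conditions are closed, so the same is true of $\mathcal F$. By Proposition 6 and connectedness, some $f\in\mathcal F$ has $\nu(f)=0$.

For this disk the great circle is a meridian. After a rotation of $\zeta$, one has $t=\cos\theta$, $G=\frac12A(1+\zeta^2)$, and $u_0\,dv_0-v_0\,du_0=0$. By (3.1),
$$\oint f^*(z_1\,dz_2)=\frac i4\oint(u\,dv-v\,du)=-\frac i2\oint\sin^2\theta\;dG=-\frac{\pi A}{4}.$$

This integral is $2\pi i$ times a residue at $\zeta=0$, so it is the limit of the corresponding integrals for disks $f_j\in\mathcal F_j$. By Lemma 2,
$$\frac{\pi|A|}{4}\le\lim_{j\to\infty}\frac12\int_{N_j}|z_3|\,\Omega=\frac12\int_{N_A}|t|\,d\varphi\wedge dt=\pi .$$
Hence $|A|\le4$. ∎

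**Remarks.** First, on $N_\psi$ one has $|p|=e^{\psi}\sqrt{(1+t)/(1-t)}$. So $N_\psi$ is docile exactly when $(1-t^2)\,|\psi'|<1$, and $N_A$ is docile exactly when $|A|<3\sqrt3/4$. Both of the inclusions
$$\{\text{docile}\}\subset\{\text{Zoll}\}\subset\mathcal L$$
are therefore strict. The smallest of these spaces is contractible and the largest is weakly contractible. The connectedness of the middle one remains open.

Second, the triple $(X,\Omega,N_A)$ is isomorphic to $(X,\Omega,S^2)$ for every $A$. No invariant of this triple, such as holomorphic convexity of the sphere, can therefore characterize the Zoll spheres. A criterion must involve the way $X$ is compactified by the conic.

Finally, the proof of Theorem 7 shows how closedness fails. At $|A|=3\sqrt3/2$, the sphere $N_A$ is still analytic and totally real, and the disks (3.1) are still smooth. However, some of them acquire branch points on the boundary, and the metric $g_A$ degenerates along a parallel.
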